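\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\zb}{\bar z}
\newcommand{\hb}{\bar h}
\newcommand{\xb}{\bar x}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\GFF}{\mathrm{GFF}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Twist accumulation at every large spin.\\
Convergence rates and anomalous dimensions\\ in the lightcone bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative form of the lightcone bootstrap for the operator
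product expansion (OPE) $\phi\times\phi$ of a scalar in a unitary CFT with a
twist gap. Let $\tau_0$ be the infimum of the nontrivial twists in this OPE,
and $\tau_*\geqslant\tau_0$ their lowest accumulation point. For every
$n\geqslant0$ and \emph{every} sufficiently large even spin $\ell$, the OPE
contains a quasiprimary of twist
$2\Delta_\phi+2n+O(\ell^{-\tau_*/2+\varepsilon})$. This follows from a bound on
the mean square anomalous dimension whose exponent is optimal. At each spin, the
total squared OPE coefficient near this twist equals the generalized free one up
to a power-law error. When the lowest twist is isolated, we prove the predicted
law $-c_n/\ell^{\tau_0}$ for the mean anomalous dimension. We deduce that
$\tau_*\leqslant2\tau_0$, however heavy $\phi$ is.
\end{abstract}

\section{Introduction}

This paper concerns operators of large spin $\ell$ and bounded twist $\tau$
(dimension minus spin) in unitary conformal field theories in $d\geqslant2$
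dimensions. We fix a scalar $\phi$ and assume that the twists of the nontrivial
operators in $\phi\times\phi$ have a positive infimum $\tau_0$.

The lightcone bootstrap \cite{FKPS,KZ} makes two predictions in this setting.
The first is that twists accumulate at $2\Delta_\phi+2n$, $n=0,1,\ldots$, with
the OPE coefficients of a generalized free field (GFF). The second is that the
anomalous dimension $\gamma=\tau-2\Delta_\phi-2n$ decays as
$-c_n/\ell^{\tau_0}$, with a computable coefficient.

The first prediction is now a theorem. Pal, Qiao and Rychkov \cite{PQR} showed
that some sequence of quasiprimaries has $\ell\to\infty$ and
$\tau\to2\Delta_\phi$. Van Rees \cite{vR}, using the Tauberian theorem of
\cite{QR}, extended this to all $n$ and found the leading asymptotics of the OPE
coefficients summed over spins up to a cutoff. These theorems do not produce an
operator at any prescribed spin, and they allow $\gamma$ to decay arbitrarily
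slowly. The size of the corrections is posed as an open problem in
\cite{vR}.\footnote{For the torus partition function of 2D CFTs, which is the
other subject of \cite{PQR}, fixed-spin results with rates were obtained in
\cite{PQ,PQvR}. Ref.~\cite{PQvR} announces an application of its ideas to
four-point functions; we are not aware that it has appeared. We do not discuss
the modular problem here.}

To our knowledge the second prediction has not been derived from the CFT axioms,
although it has been developed to high order by means of large spin perturbation
theory and the Lorentzian inversion formula \cite{KSS,Alday,SD,CH}. Dispersive
sum rules \cite{CMRS} offer one route to controlled errors, but the positivity
of the fixed-spin functional proposed there was checked only numerically.

Here we prove the first prediction spin by spin, with power-law errors. We prove
the second one for the mean of $\gamma$ at each spin, whenever the lowest twist
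is isolated. We also lower the bound of \cite{PQR} on the first accumulation
point of twists from $2\Delta_\phi$ to $\min(2\Delta_\phi,2\tau_0)$.

Section \ref{LC} lists the assumptions. Section \ref{intuitive} recalls the
usual argument and what is missing from it. The theorem is stated and proved in
Section \ref{rigorous}, and its consequences and optimality are discussed in
Section \ref{conseq}. A lemma on conformal blocks is proved in Appendix
\ref{app}.

\section{Lightcone bootstrap at fixed spin}\label{LC}

Let $\phi$ be a Hermitian scalar quasiprimary of dimension
$\Delta\equiv\Delta_\phi>\nu$, where $\nu=(d-2)/2$. For $d>2$ this excludes only
the free scalar. We use the variables
\begin{equation}
 y=\frac{z}{1-z},\qquad Y=\frac{1-\zb}{\zb},\qquad
 z=\frac{4\rho}{(1+\rho)^2},\qquad \zb=\frac{4w}{(1+w)^2},
\end{equation}
so that $\rho,w$ are the radial coordinates \cite{HR} and $Y=(1-w)^2/(4w)$. For
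$0<z,\zb<1$ the four-point (4pt) function has a convergent block expansion and
is crossing symmetric (see e.g.\ \cite{KQR}):
\begin{equation}
 g(z,\zb)=1+\sum_{\cO}p_\cO\,g_{\tau_\cO,\ell_\cO}(z,\zb),\qquad
 g(z,\zb)=(y/Y)^{\Delta}\,g(1-z,1-\zb). \label{axioms}
\end{equation}
Here $p_\cO>0$, the spins are even, and the unitarity bounds hold, so that
$\tau\geqslant2\nu$ for $\ell>0$. As in \cite{PQR}, we take the spectrum of
dimensions to be discrete and the blocks to be symmetric under
$z\leftrightarrow\zb$ (a restriction only for $d=2$). Define
\begin{equation}
 \tau_0=\inf_\cO\tau_\cO,\qquad
 \tau_*=\sup\{t:\ \text{finitely many $\cO$ have }\tau_\cO<t\}\geqslant\tau_0 .
\end{equation}
The twist gap assumption is $\tau_0>0$. It is automatic for $d>2$. By
discreteness, $\tau_*$ is the lowest limit of twists along sequences with
$\ell\to\infty$. We call the lowest twist \emph{isolated} if $\tau_0<\tau_*$.

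Blocks are normalized by $g_{\tau,\ell}\sim z^{\tau/2}k_{\tau+2\ell}(\zb)$ as
$z\to0$, where $k_0=1$ and
\begin{equation}
 k_{2e}(z)=z^e\,{}_2F_1(e,e;2e;z)
 =(4\rho)^e\,{}_2F_1\bigl(\tfrac12,e;e+\tfrac12;\rho^2\bigr). \label{krho}
\end{equation}
We need two standard facts about them. One is the Casimir equation \cite{DO},
recalled in Appendix \ref{app}. The other is the decomposition into 2D blocks,
obtained by iterating the dimensional reduction of \cite{Hog}:
\begin{equation}
 g_{\tau,\ell}=\sum_{a=0}^\infty\sum_{b=0}^{\ell}A_{ab}\,
 k_{\tau+2a+2b}(z)\,k_{\tau+2\ell+2a-2b}(\zb),\qquad
 A_{ab}\geqslant0,\quad A_{00}=A_{0\ell}=1. \label{dimred}
\end{equation}
This form follows from restricting a unitary representation to the 2D conformal
group. The explicit values of the $A_{ab}$ will not be used. Summing over $\cO$
gives
\begin{equation}
 g(z,\zb)=1+\sum_{e',e}a_{e'e}\,k_{2e'}(z)\,k_{2e}(\zb),\qquad
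 a_{e'e}\geqslant0,\quad e-e'\in2\mathbb Z. \label{2dexp}
\end{equation}
By \eqref{krho} this is a series in powers of $\rho,w$ with non-negative
coefficients. It therefore converges absolutely for $|\rho|,|w|<1$, and crossing
extends to independent $z,\zb\in\mathbb C\setminus((-\infty,0]\cup[1,\infty))$.

\subsection{Intuitive argument}\label{intuitive}

Suppose that a single operator $\cO$ has the lowest twist. Following
\cite{FKPS,KZ}, one keeps two terms in the crossed channel as $Y\to0$:
\begin{equation}
 g\approx y^\Delta Y^{-\Delta}
 \Bigl[1+p_\cO\,Y^{\tau_0/2}\,k_{\tau_0+2\ell_\cO}(1-z)\Bigr]. \label{naive}
\end{equation}
In the direct channel, small $Y$ probes spins $\ell\sim Y^{-1/2}$. An operator
of twist $2\Delta+\gamma$ contributes
$z^{\Delta}(1+\frac\gamma2\log z+\frac{\gamma^2}{8}\log^2z+\cdots)$. The second
term of \eqref{naive} contains $\log z$, and matching it gives
$\gamma\propto\ell^{-\tau_0}$. The $\log^2z$ term is then of relative order
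$Y^{\tau_0}$. No finite set of crossed blocks produces $\log^2z$, so one also
expects twists to accumulate at $2\tau_0$ \cite{FKWW,SD}.

Three things are missing from this argument. First, the limit $Y\to0$ along the
real axis sees only wide averages over spin. Second, one cannot extract the
coefficient of $z^\Delta\log z$ from \eqref{naive}. The omitted terms are
smaller as $Y\to0$, but as $z\to0$ they are of order $1$, which is much larger
than $z^\Delta$. Third, a given power of $z$ also receives contributions from
descendants of operators of lower twist, and these must be subtracted without
losing precision.

\subsection{Rigorous proof}\label{rigorous}

For given $n\geqslant0$ and even $\ell$, put $\gamma_\cO=\tau_\cO-2\Delta-2n$.
Let $\sum'$ run over the quasiprimaries of spin exactly $\ell$ with
$-1\leqslant\gamma_\cO<1$, and define
\begin{equation}
 p_{n,\ell}={\sum_\cO}'p_\cO,\qquad
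 \langle\gamma^k\rangle_{n,\ell}
 =\frac1{p_{n,\ell}}{\sum_\cO}'p_\cO\,\gamma_\cO^k .
\end{equation}
The GFF correlator $1+(z\zb)^\Delta+(y/Y)^\Delta$ satisfies all our assumptions.
Its twists are exactly $2\Delta+2n$, with coefficients $p^\GFF_{n,\ell}>0$ given
in \cite{FK}. For an operator with $\tau_\cO<2\Delta$, set
$\hb_\cO=\tau_\cO/2+\ell_\cO$, $\hat\Delta=\Delta-\nu$, and
\begin{equation}
 c_n(\cO)=\frac{2p_\cO\,\Gamma(\Delta)^2\,\Gamma(2\hb_\cO)}
 {\Gamma(\Delta-\tau_\cO/2)^2\,\Gamma(\hb_\cO)^2}\;
 {}_4F_3\!\left(\begin{matrix}-n,\ 2\hat\Delta+n-1,\ \hb_\cO,\ 1-\hb_\cO\\
 1,\ \hat\Delta,\ \hat\Delta\end{matrix};1\right). \label{cn}
\end{equation}

\begin{theorem}\label{main}
Under the above assumptions:
\begin{enumerate}
\item[(a)] $\tau_*\leqslant\min(2\Delta,2\tau_0)$.
\end{enumerate}
Fix any $n\geqslant0$ and $0<t<\tau_*$. As $\ell\to\infty$ through all even
integers:
\begin{enumerate}
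\item[(b)] $p_{n,\ell}=p^\GFF_{n,\ell}\,
\bigl[1+O(\ell^{-\tau_0}+\ell^{-t})\bigr]$;
\item[(c)] $\langle\gamma^2\rangle_{n,\ell}=O(\ell^{-t})$. In particular, for
every sufficiently large even $\ell$, the OPE contains a spin-$\ell$
quasiprimary with $|\tau-2\Delta-2n|\leqslant C\ell^{-t/2}$;
\item[(d)] $\displaystyle\langle\gamma\rangle_{n,\ell}
=-\sum_{\cO:\ \tau_\cO<t}\frac{c_n(\cO)}{\ell^{\tau_\cO}}
+O(\ell^{-t}+\ell^{-\tau_0-1})$, where the sum is finite.
\end{enumerate}
The constants may depend on $n$, $t$ and the 4pt function.
\end{theorem}

\begin{remark}
The coefficient $c_0(\cO)$ is the one predicted in \cite{FKPS,KZ}, and the
dependence on $n$ was studied in \cite{KSS}. What is new in (d) is the proof and
the error term. If $\tau_0=\tau_*$, the sum in (d) is empty and (d) is an upper
bound.
\end{remark}

Throughout the proof we fix numbers $t,\sigma$ with
\begin{equation}
 0<t<2\sigma<\min(2\Delta,\tau_*). \label{tsigma}
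\end{equation}
Once we have shown $\tau_*\leqslant2\Delta$, this covers every $t<\tau_*$. There
are four steps.
\begin{enumerate}
\item \textit{Crossed channel} (Section \ref{crossed}). We bound the error in
the lightcone expansion for complex $z,\zb$, uniformly as $z\to0$.
\item \textit{Direct channel} (Section \ref{direct}). A half-derivative turns
the collinear blocks into pure powers of $w$ and preserves positivity.
\item \textit{Projection on one spin} (Section \ref{projection}). A contour
integral gives the Laplace transform of the twist distribution at a single
collinear spin, with a power-law error.
\item \textit{Localization in twist} (Section \ref{localization}). Positivity
converts this estimate into estimates of the moments near each double-twist
value.
\end{enumerate}
In Section \ref{end} we remove the descendants and conclude.

\subsubsection{Crossed channel}\label{crossed}

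The following is a complex version of the high-twist estimate of \cite{PQR}.

\begin{lemma}\label{lemR}
There is a decomposition with finitely many terms,
\begin{equation}
 g=\sum_{i\geqslant0}\alpha_i\,Y^{e_i-\Delta}\,\Phi_i+R,\qquad
 \Phi_i=y^\Delta k_{2e_i'}(1-z),\qquad 0\leqslant e_i<\sigma. \label{split}
\end{equation}
The unit operator gives $(\alpha_0,e_0,e_0')=(1,0,0)$. Each $\cO$ with
$\tau_\cO<2\sigma$ gives one term $(p_\cO,\tau_\cO/2,\hb_\cO)$, and possibly
further terms with $e_i\geqslant\tau_\cO/2+1$. The remainder satisfies
\begin{equation}
 |(\rho\partial_\rho)^j\partial_Y^kR|\leqslant
 C_{jk}\,|Y|^{-k}\bigl(1+|Y|^{\sigma-\Delta}\bigr) \label{Rbound}
\end{equation}
for $0<|\rho|\leqslant\frac1{20}$, $|\arg\rho|\leqslant\frac{2\pi}3$,
$\re Y\geqslant-\frac12$, $Y\notin[-\frac12,0]$.
\end{lemma}

\begin{proof}
Crossing and \eqref{2dexp} give
\begin{equation}
 g=(y/Y)^\Delta\Bigl[1+\sum a_{e'e}\,k_{2e'}(1-z)\,k_{2e}(1-\zb)\Bigr].
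 \label{tchan}
\end{equation}
The terms of \eqref{dimred} have $e\geqslant\tau/2+a$. Since $2\sigma<\tau_*$,
only finitely many terms of \eqref{tchan} have $e<\sigma$. In each of them we
write $k_{2e}(1-\zb)=Y^e\,{}_2F_1(e,e;2e;-Y)$ and keep the powers of $Y$ below
$\sigma$. This defines the sum in \eqref{split}. Its description follows from
\eqref{dimred} and $A_{0\ell}=1$.

Around a point $(\rho,Y)$ of the stated range, draw the polydisc with radii
$|\rho|/4$ and $|Y|/4$. We have $\zb=1/(1+Y)$ and
$|\arg z|\leqslant|\arg\rho|$, and $|Y|\leqslant|1+Y|$ at the center. So on the
polydisc
\begin{equation}
 |z|\leqslant\tfrac12,\qquad|\zb|\leqslant3,\qquad
 |\arg z|,\,|\arg\zb|\leqslant\tfrac{3\pi}4,\qquad\zb\neq1 .
\end{equation}
Each term of \eqref{tchan} continues analytically to the polydisc, possibly
through the cut $\zb>1$. The bounds below do not depend on the branch. By
Cauchy's inequalities it suffices to prove the case $j=k=0$ on the polydisc.

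For $u=z$ or $\zb$, the radial coordinate of $1-u$ has modulus
$r(u)=|1-\sqrt u|/|1+\sqrt u|$. Define $u_*\in(0,1)$ by $r(u_*)=r(u)$. Then
\begin{equation}
 \sqrt{u_*}=\frac{1-r}{1+r}\geqslant\frac{1-r^2}4
 =\frac{\re\sqrt u}{|1+\sqrt u|^2},
\end{equation}
so $u_*\geqslant c|u|$ with $c>0$. By \eqref{krho},
$|k_{2e}(1-u)|\leqslant k_{2e}(1-u_*)$. For real $u,v\in(0,1)$, monotonicity and
crossing give
\begin{equation}
 g(1-u,1-v)\leqslant g(1-\tfrac u2,1-\tfrac v2)
 \leqslant4^\Delta(uv)^{-\Delta}g(\tfrac12,\tfrac12).
\end{equation}
Hence the moduli of all terms in the bracket of \eqref{tchan} sum to at most
$C|z\zb|^{-\Delta}$.

For the terms with $e\geqslant\sigma$ this improves to
$C\,r(\zb)^\sigma|z\zb|^{-\Delta}$. If $r(\zb)\geqslant\frac12$ there is nothing
to prove. Otherwise \eqref{krho} gives
$|k_{2e}(1-\zb)|\leqslant(2r(\zb))^\sigma k_{2e}(8/9)$, and we use the previous
bound at $\zb=1/9$ together with $|\zb|\leqslant3$. Now
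$r(\zb)\leqslant|1-\zb|$ and $Y\zb=1-\zb$. So these terms contribute to $|R|$ at
most
\begin{equation}
 C|1-\zb|^{\sigma-\Delta}=C|1+1/Y|^{\Delta-\sigma}
 \leqslant C'\bigl(1+|Y|^{\sigma-\Delta}\bigr).
\end{equation}

There remain the Taylor remainders of the finitely many terms with $e<\sigma$.
Their factors $y^\Delta k_{2e'}(1-z)$ are bounded. For $|Y|\leqslant\frac12$
they are $O(|Y|^{\sigma-\Delta})$ by construction. For $|Y|\geqslant\frac12$
each full term is $O(|1-\zb|^{-\Delta})=O(1)$, and the subtracted powers are
$O(1)$ because $e_i<\Delta$.
\end{proof}

\subsubsection{Direct channel}\label{direct}

Let $F$ be holomorphic for $Y\in\mathbb C\setminus(-\infty,0]$ and bounded for
$\re Y\geqslant1$. Define
\begin{equation}
 (\cA F)(w)=-\frac{1-w^2}{2\pi\sqrt w}\int_0^\infty F'(Y+u)\,\frac{du}{\sqrt u},
 \qquad Y=\frac{(1-w)^2}{4w}. \label{Adef}
\end{equation}
Cauchy's inequality gives $F'=O(1/\re Y)$ at large $\re Y$. So the integral
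converges, and $\cA F$ is holomorphic in the unit disc slit along $(-1,0]$. That
such a half-derivative maps collinear blocks to powers of the radial coordinate
was observed by Song \cite{Song}; see also \cite{PR}. We include a proof in our
normalization.

\begin{lemma}\label{lemA}
Let $\kappa(e)=2\Gamma(2e)/\Gamma(e)^2
=4^e\,\Gamma(e+\frac12)/(\sqrt\pi\,\Gamma(e))$. Then $\cA1=0$ and, for $e>0$,
\begin{equation}
 \cA\,Y^{-e}=\kappa(e)\,\frac{w^e(1+w)}{(1-w)^{2e}},\qquad
 \cA\,k_{2e}(\zb)=\kappa(e)\,w^e. \label{Aaction}
\end{equation}
\end{lemma}

\begin{proof}
The first formula follows from
$e\int_0^\infty(Y+u)^{-e-1}u^{-1/2}du
=\sqrt\pi\,\frac{\Gamma(e+1/2)}{\Gamma(e)}Y^{-e-1/2}$.
For $Y>1$ apply this termwise to $k_{2e}(\zb)=Y^{-e}{}_2F_1(e,e;2e;-1/Y)$. The
result is $\cA Y^{-e}$ multiplied by
${}_2F_1(e,e+\frac12;2e;-1/Y)=(1-w)^{2e}/(1+w)$, see \cite[15.4.18]{DLMF}. Other
values of $w$ follow by analyticity.
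\end{proof}

We apply $\cA$ to $g$ at fixed $\rho$. For real arguments all terms of
$-\partial_Yg$ in \eqref{2dexp} are non-negative, so $\cA$ acts termwise:
\begin{equation}
 \cA g=\sum a_{e'e}\,\kappa(e)\,k_{2e'}(z)\,w^e .
\end{equation}
Since $\kappa(e)\leqslant C4^e\sqrt{1+e}$, this series converges absolutely for
$|\rho|,|w|<1$, and the identity extends to the slit discs. Expanding $k_{2e'}$
by \eqref{krho}, we can write
\begin{equation}
 \cA g=\sum_{J\in2\mathbb Z}w^J\int s^h\,d\tilde\lambda_J(h),\qquad s=4\rho w,
 \label{Laurent}
\end{equation}
with \emph{positive} measures $\tilde\lambda_J$ on $h>0$. For even
$J,\ell\geqslant2$ define
\begin{equation}
 \cN_J=\frac{8J^{2\Delta-1}}{\Gamma(\Delta)^2},\qquad
 \lambda_J=\frac{\tilde\lambda_J}{\cN_J},\qquad
 \mu_\ell=\frac1{\cN_\ell}\sum_{\cO:\ \ell_\cO=\ell}
 p_\cO\,\kappa(\tau_\cO/2+\ell)\,\delta_{\tau_\cO/2}. \label{measures}
\end{equation}
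Thus $\mu_\ell$ is the distribution of the half-twist $h=\tau/2$ among the
quasiprimaries of spin $\ell$, while $\lambda_J$ also counts descendants.

To relate them, put $q_e=k_{2e}(\zb)/\kappa(e)$ and insert \eqref{krho} for the
$z$-dependent factor of \eqref{dimred}. Each extra power $\rho^2$ raises both
$a$ and $b$ by one, so
\begin{equation}
 g_{2h,\ell}=\kappa(h+\ell)\sum_{a,b\geqslant0}B_{ab}(h,\ell)\,
 (4\rho)^{h+a+b}\,q_{h+\ell+a-b},\qquad B_{ab}\geqslant0,\quad B_{00}=1,
 \label{Bdef}
\end{equation}
where terms with $b>a+\ell$ are absent. The term $(a,b)$ contributes to
$J=\ell-2b$. Therefore
\begin{equation}
 \int f\,d\lambda_J=\sum_{a,b\geqslant0}\frac{\cN_{J+2b}}{\cN_J}
 \int B_{ab}(h,J+2b)\,f(h+a+b)\,d\mu_{J+2b}(h). \label{lammu}
\end{equation}
In particular $\mu_J\leqslant\lambda_J$.

\begin{lemma}[Blocks at large spin]\label{lemB}
Fix $a,b,H$. For large $\ell$ and $\nu\leqslant h\leqslant H$, the function
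$B_{ab}(h,\ell)$ and its first two $h$-derivatives are uniformly bounded, and
$B_{ab}(h,\ell)=B^\infty_{ab}(h)+O(1/\ell)$. As a power series in $\rho$,
\begin{equation}
 \sum_{a,b\geqslant0}B^\infty_{ab}(h)\,(4\rho)^{h+a+b}
 =y^\nu\,k_{2(h-\nu)}(z). \label{Binf}
\end{equation}
\end{lemma}

The limiting function is known from \cite{FKPS}. The uniform statement is proved
in Appendix \ref{app}.

\subsubsection{Projection on one spin}\label{projection}

As in \cite{vR}, we view the dependence on $z$ as the Laplace transform of a
positive measure in twist. As in the modular analysis of \cite{PQvR}, we isolate
one spin by a contour integral.

\begin{proposition}\label{propF}
For even $J\geqslant2$, uniformly in $0<|s|\leqslant\frac1{10}$,
$|\arg s|\leqslant\frac\pi6$,
\begin{equation}
 \int s^h\,d\lambda_J(h)=\sum_{n\geqslant0}s^{\Delta+n}
 \bigl[U_n(J)+V_n(J)\log s\bigr]+O(J^{-2\sigma}). \label{Fexp}
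\end{equation}
The numbers $U_n(J),V_n(J)$ are bounded uniformly in $n$ and $J$. For fixed $n$,
\begin{align}
 U_n(J)&=U_n^{(0)}(J)+O(J^{-\tau_0}),\qquad U_n^{(0)}(J)=u_n+O(1/J),
 \label{Un}\\
 V_n(J)&=\sum_{\tau_\cO<2\sigma}v_n(\cO)\,J^{-\tau_\cO}+O(J^{-\tau_0-1}).
 \label{Vn}
\end{align}
Here $U_n^{(0)}$ depends on the theory only through $\Delta$, and
\begin{equation}
 \sum_nu_n(4\rho)^{\Delta+n}=y^\Delta,\qquad
 \sum_nv_n(\cO)(4\rho)^{\Delta+n}
 =-\tfrac12c_0(\cO)\,y^\Delta\,{}_2F_1(\hb_\cO,1-\hb_\cO;1;-y). \label{uv}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma_J$ be the arc $w=(1-1/J)e^{i\theta}$,
$-\frac\pi2\leqslant\theta\leqslant\frac\pi2$, and set
\begin{equation}
 \cP_J[f]=\frac1{\pi iJ}\int_{\Gamma_J}w^{-J}f'(w)\,dw .
\end{equation}
For even $J'$ we have $\cP_J[w^{J'}]=\delta_{JJ'}$. By \eqref{Laurent}, the
l.h.s.\ of \eqref{Fexp} is $\cP_J[\cA g]/\cN_J$, where $\rho=s/(4w)$ and $s$ is
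held fixed. On the arc, $|w|^{-J}\leqslant4$ and
$|1-w|\geqslant c(1/J+|\theta|)$. Hence for any $r>0$,
\begin{equation}
 |f'(w)|\leqslant|1-w|^{-2r-1}\ \text{ on }\Gamma_J
 \quad\Longrightarrow\quad|\cP_J[f]|\leqslant C_r\,J^{2r-1}. \label{transfer}
\end{equation}

\emph{The remainder.} On the arc, $(\rho,Y)$ lies in the range of Lemma
\ref{lemR}, because $Y=\frac14(w+1/w)-\frac12$. Also $|Y|\leqslant1$, and $|Y|$
is comparable to $|1-w|^2$. For $k\geqslant1$ consider
\begin{equation}
 H_{jk}=\int_0^\infty(\rho\partial_\rho)^j\partial_Y^kR(\rho,Y+u)\,
 \frac{du}{\sqrt u}.
\end{equation}
Rotate the $u$ contour to the positive imaginary axis if $\im Y\geqslant0$, and
to the negative one otherwise. This is allowed by \eqref{Rbound}. On the new
contour $|Y+u|\geqslant(|Y|+|u|)/\sqrt2$, so
\begin{equation}
 |H_{jk}|\leqslant C|Y|^{1/2-k+\sigma-\Delta}
 \leqslant C'|1-w|^{1-2k+2\sigma-2\Delta}.
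\end{equation}
Since $dY/dw=O(|1-w|)$, definition \eqref{Adef} gives, at fixed $s$,
\begin{equation}
 \Bigl|\frac{d}{dw}\cA R\Bigr|\leqslant
 C\bigl(|H_{01}|+|1-w|\,|H_{11}|+|1-w|^2|H_{02}|\bigr)
 \leqslant C'|1-w|^{-2(\Delta-\sigma)-1}.
\end{equation}
By \eqref{transfer}, $\cP_J[\cA R]/\cN_J=O(J^{-2\sigma})$ uniformly in $s$.

\emph{The main terms.} For $e'>0$ we have the standard formula
\begin{equation}
 k_{2e'}(1-z)=-\tfrac12\kappa(e')\,{}_2F_1(e',1-e';1;-y)\log z
 +(\text{holomorphic in }\mathbb C\setminus[1,\infty)). \label{klog}
\end{equation}
Thus $\Phi_i$ is a combination of $(4\rho)^\Delta$ and
$(4\rho)^\Delta\log4\rho$ with coefficients holomorphic for $|\rho|<1$:
\begin{equation}
 \Phi_i=\sum_{n\geqslant0}(u_{in}+v_{in}\partial_h)(4\rho)^h
 \Big|_{h=\Delta+n},\qquad|u_{in}|+|v_{in}|\leqslant C3^{-n},\qquad v_{0n}=0 .
\end{equation}
Substitute $4\rho=s/w$ and apply $\cP_J$ termwise. We obtain \eqref{Fexp} with
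\begin{equation}
 U_n=\sum_i\alpha_i(u_{in}+v_{in}\partial_h)K_i\Big|_{h=\Delta+n},\quad
 V_n=\sum_i\alpha_iv_{in}K_i\Big|_{h=\Delta+n},\quad
 K_i=\frac{\cP_J[w^{-h}\cA Y^{e_i-\Delta}]}{\cN_J}. \label{UVexact}
\end{equation}
Eqs.~\eqref{Aaction} and \eqref{transfer} give
$|K_i|+|\partial_hK_i|\leqslant C(1+h)2^hJ^{-2e_i}$ for $h\geqslant0$. This
proves the uniform boundedness. It also proves the first half of \eqref{Un},
with $U_n^{(0)}$ the term $i=0$.

To evaluate $K_i$ at fixed $h$, extend $\Gamma_J$ along the imaginary axis to
$\pm i\infty$. This changes $\cP_J$ by $O(J^{-2})$. Then integrate by parts and
use Cauchy's beta integral
\begin{equation}
 \frac1{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}
 \frac{dw}{w^{m+1}(1-w)^{2r}}=\frac{\Gamma(m+2r)}{\Gamma(2r)\Gamma(m+1)}
 \qquad(m+2r>0),
\end{equation}
with $r=\Delta-e_i$, for $m=J+h-r$ and $m=J+h-r-1$. The result is
\begin{equation}
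 K_i=\frac{S_{\Delta-e_i}(J+h)}{\cN_J}+O(J^{-2\Delta-1}),\qquad
 S_r(\hb)=\frac{4(2\hb-1)\,\Gamma(\hb+r-1)}{\Gamma(r)^2\,\Gamma(\hb-r+1)}.
 \label{Kexact}
\end{equation}
By Stirling's formula,
$K_i=\frac{\Gamma(\Delta)^2}{\Gamma(\Delta-e_i)^2}J^{-2e_i}(1+O(1/J))$. Together
with \eqref{klog} and the list of terms in Lemma \ref{lemR}, this gives the rest
of \eqref{Un}--\eqref{uv}.
\end{proof}

\subsubsection{Localization in twist}\label{localization}

We cannot send $s\to0$ in \eqref{Fexp} at fixed $J$, because the error does not
decrease with $s$. We will take $s$ to be a very small negative power of $J$,
and remove the unwanted terms with a polynomial of high degree. The use of
polynomials with double zeros goes back to the Chebyshev--Markov--Stieltjes
inequalities in the moment problem.

Let $D(h)$ be the distance from $h$ to $\Delta+\mathbb Z_{\geqslant0}$, and let
$I_n=[\Delta+n-\frac12,\Delta+n+\frac12)$.

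\begin{proposition}\label{propLoc}
For fixed $H$ and $n$,
\begin{gather}
 \int_{h\leqslant H}D(h)^2\,d\lambda_J=O(J^{-t}), \label{var}\\
 \lambda_J(I_n)=U_n(J)+O(J^{-t}),\qquad
 \int_{I_n}(h-\Delta-n)\,d\lambda_J=V_n(J)+O(J^{-t}). \label{mom}
\end{gather}
\end{proposition}

\begin{proof}
We may assume $H\geqslant\Delta+n+1$. Choose an integer $N>H$ so large that
$2\sigma(1-H/N)\geqslant t$. Constants may depend on $N$. Put
\begin{equation}
 s=J^{-2\sigma/N},\qquad\text{so that}\qquad
 s^N=J^{-2\sigma},\quad s^{-H}J^{-2\sigma}\leqslant J^{-t}.
\end{equation}
For large $J$ the disc of radius $s/2$ around $s$ lies in the sector of
Proposition \ref{propF}. The error in \eqref{Fexp} is holomorphic there. So it
remains $O(J^{-2\sigma})$ after any fixed power of $s\partial_s$ is applied.

Let $P$ be a polynomial of degree at most $2N$, and $\|P\|$ the largest modulus
of its coefficients. Apply $P(s\partial_s)$ to \eqref{Fexp}. The terms with
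$n\geqslant N$ add up to $O(\|P\|s^{\Delta+N}|\log s|)=O(\|P\|s^N)$. Hence for
$f(h)=P(h)s^h$,
\begin{equation}
 \int f\,d\lambda_J=\sum_{m<N}\bigl[U_mf(\Delta+m)+V_mf'(\Delta+m)\bigr]
 +O(\|P\|J^{-2\sigma}). \label{quad}
\end{equation}

First take $P=\Pi^2$, where $\Pi(h)=\prod_{m=0}^{N-1}(h-\Delta-m)$. The sum in
\eqref{quad} vanishes, so
\begin{equation}
 \int\Pi(h)^2s^h\,d\lambda_J=O(J^{-2\sigma}). \label{Pi2}
\end{equation}
The integrand is non-negative. For $h\leqslant H$ we have $s^h\geqslant s^H$ and
$|\Pi(h)|\geqslant2^{1-N}D(h)$. This proves \eqref{var}.

Next let $\chi$ be either $1_{I_n}$ or $(h-\Delta-n)1_{I_n}$, and put
$\psi(h)=\chi(h)s^{-h}$. Inside $I_n$, the function $\psi$ and its first two
derivatives are $O(s^{-H})$. Outside $I_n$ it vanishes. Let $P$ be the
polynomial of degree less than $2N$ with the same value and first derivative as
$\psi$ at the $N$ zeros of $\Pi$. Then $\|P\|=O(s^{-H})$, and
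\begin{equation}
 |\psi(h)-P(h)|\leqslant Cs^{-H}\,\Pi(h)^2\qquad(h\in\mathbb R). \label{Herm}
\end{equation}
Within distance $\frac14$ of a zero of $\Pi$, this is Taylor's theorem.
Elsewhere it follows from $\Pi(h)^2\geqslant c(1+|h|)^{2N}$. Multiplying
\eqref{Herm} by $s^h$ and using \eqref{Pi2}, we find
$\int\chi\,d\lambda_J=\int Ps^h\,d\lambda_J+O(J^{-t})$. By \eqref{quad} this
equals $U_n\chi(\Delta+n)+V_n\chi'(\Delta+n)+O(J^{-t})$, which is \eqref{mom}.
\end{proof}

\subsubsection{End of proof of Theorem \ref{main}}\label{end}

Since $\mu_\ell\leqslant\lambda_\ell$, Eq.~\eqref{var} implies
\begin{equation}
 \int_{h\leqslant H}D(h)^2\,d\mu_\ell=O(\ell^{-t}). \label{varmu}
\end{equation}
Define
\begin{equation}
 W_n(\ell)=\mu_\ell(I_n),\qquad M_n(\ell)=\int_{I_n}(h-\Delta-n)\,d\mu_\ell .
\end{equation}

\emph{Removing the descendants.} Insert the two functions $\chi$ of the last
proof into \eqref{lammu}. Only finitely many pairs $(a,b)$ contribute, because
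$h>0$. If $a+b>n$, then $h<\Delta-\frac12$, and the contribution is $O(J^{-t})$
by \eqref{varmu} and Lemma \ref{lemB}. If $k=n-a-b\geqslant0$, then $h\in I_k$,
and we expand $B_{ab}$ to first order around $h=\Delta+k$. The quadratic
remainder is $O(J^{-t})$ for the same reasons. With \eqref{mom} we get
\begin{align}
 V_n(J)&=\sum_{a+b+k=n}\beta_{abk}\,M_k(J+2b)+O(J^{-t}), \label{triM}\\
 U_n(J)&=\sum_{a+b+k=n}\bigl[\beta_{abk}\,W_k(J+2b)
 +\beta'_{abk}\,M_k(J+2b)\bigr]+O(J^{-t}). \label{triW}
\end{align}
Here $\beta_{abk}$ and $\beta'_{abk}$ are the value and the $h$-derivative of
$(\cN_{J+2b}/\cN_J)B_{ab}(h,J+2b)$ at $h=\Delta+k$. They depend on the theory
only through $\Delta$ and $d$, and
\begin{equation}
 \beta_{00n}=1,\qquad\beta_{abk}=B^\infty_{ab}(\Delta+k)+O(1/J),\qquad
 \beta'_{abk}=O(1).
\end{equation}
The system is triangular. Induction on $n$, using \eqref{Un} and \eqref{Vn},
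gives
\begin{align}
 M_n(\ell)&=\sum_{\tau_\cO<t}m_n(\cO)\,\ell^{-\tau_\cO}
 +O(\ell^{-t}+\ell^{-\tau_0-1}), \label{Msol}\\
 W_n(\ell)&=\omega_n+O(\ell^{-1}+\ell^{-\tau_0}+\ell^{-t}). \label{Wsol}
\end{align}
The constants solve the limiting system. By \eqref{Binf} and \eqref{uv}, that
system reads
\begin{equation}
 \sum_n\omega_n\,k_{2(\hat\Delta+n)}(z)=y^{\hat\Delta},\qquad
 \sum_nm_n(\cO)\,k_{2(\hat\Delta+n)}(z)
 =-\tfrac12c_0(\cO)\,y^{\hat\Delta}\,{}_2F_1(\hb_\cO,1-\hb_\cO;1;-y).
 \label{limsys}
\end{equation}
We use the known expansion (see e.g.\ \cite{SD}, Section 4)
\begin{equation}
 y^r=\sum_{n\geqslant0}\omega_n^{(r)}k_{2(r+n)}(z),\qquad
 \omega^{(r)}_n=\frac{(r)_n^2}{n!\,(2r+n-1)_n},\qquad
 \frac{\omega^{(r+j)}_{n-j}}{\omega_n^{(r)}}
 =\frac{(-1)^j(-n)_j(2r+n-1)_j}{(r)_j^2}.
\end{equation}
It gives $\omega_n=\omega_n^{(\hat\Delta)}$, which is positive because
$\hat\Delta>0$. Applying it to each power of $y$ in the second equation of
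\eqref{limsys}, we find
\begin{equation}
 2m_n(\cO)=-\omega_n\,c_n(\cO). \label{mc}
\end{equation}

\emph{Part (a).} We have $W_0(\ell)\to1$. With \eqref{varmu}, this shows that
twists accumulate at $2\Delta$. So $\tau_*\leqslant2\Delta$, and every
$t<\tau_*$ is allowed in \eqref{tsigma}.

If $\tau_*=\tau_0$, the bound $\tau_*\leqslant2\tau_0$ is trivial. Otherwise
take $\tau_0<t<\tau_*$. The twist $\tau_0$ is attained by finitely many
operators, and each has $c_0(\cO)>0$ since $\tau_0<2\Delta$. By \eqref{Msol},
$|M_0(\ell)|\geqslant c\,\ell^{-\tau_0}$ for large $\ell$, with $c>0$. The
Cauchy--Schwarz inequality then gives
\begin{equation}
 c^2\ell^{-2\tau_0}\leqslant M_0(\ell)^2\leqslant
 W_0(\ell)\int_{I_0}D(h)^2\,d\mu_\ell=O(\ell^{-t}).
\end{equation}
Thus $t\leqslant2\tau_0$, and letting $t\to\tau_*$ proves (a).

\emph{Parts (b), (c), (d).} The first two derivatives of $\log\kappa(e)$ are
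bounded for $e\geqslant1$. So we may expand
$\kappa(\Delta+n+\ell)/\kappa(h+\ell)$ to first order around $h=\Delta+n$,
uniformly in $\ell$ and $h\in I_n$. Put $Z=\cN_\ell/\kappa(\Delta+n+\ell)$. Then
\eqref{measures} and \eqref{varmu} give
\begin{equation}
\begin{gathered}
 p_{n,\ell}=Z\bigl[W_n+O(|M_n|+\ell^{-t})\bigr],\\
 {\sum}'p_\cO\gamma_\cO=Z\bigl[2M_n+O(\ell^{-t})\bigr],\qquad
 {\sum}'p_\cO\gamma_\cO^2=Z\,O(\ell^{-t}).
\end{gathered}\label{convert}
\end{equation}
Since $W_n\to\omega_n>0$ and $M_n\to0$, part (c) follows. Part (d) follows from
\eqref{Msol}, \eqref{Wsol} and \eqref{mc}. Dividing by $p_{n,\ell}$ produces an
additional error $O(\ell^{-2\tau_0})$, which is $O(\ell^{-t})$ by (a).

Finally, the GFF obeys \eqref{triW} with the same $\beta_{abk}$, with
$U_n=U_n^{(0)}$ and with $M_k=0$. Subtract the two systems. Using \eqref{Un},
\eqref{Msol} and induction on $n$, we get
$W_n-W_n^\GFF=O(\ell^{-\tau_0}+\ell^{-t})$. Since
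$p_{n,\ell}^\GFF=ZW_n^\GFF$, part (b) follows. \qed

\subsection{Consequences and optimality}\label{conseq}

\subsubsection{Individual operators}

Suppose that the lowest twist is isolated, and put
$c=\sum_{\tau_\cO=\tau_0}c_0(\cO)>0$. Some operator lies at or below the mean.
So by (d), every large even spin has a quasiprimary with
\begin{equation}
 \tau\leqslant2\Delta-(c+o(1))\,\ell^{-\tau_0}.
\end{equation}

Suppose next that, for some $\delta>0$ and all large even $\ell$, only one twist
at spin $\ell$ lies within $\delta$ of $2\Delta+2n$. By (c), the other operators
carry a fraction $O(\ell^{-t})$ of $p_{n,\ell}$. Then (b) and (d) hold for this
single trajectory, without any averaging.

\subsubsection{Theories with a stress tensor}

In a CFT with a stress tensor in $d\geqslant3$, the Ward identity forces the
stress tensor to appear in $\phi\times\phi$. Thus $\tau_0\leqslant d-2$, and (a)
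gives
\begin{equation}
 \tau_*\leqslant2(d-2)
\end{equation}
for every scalar $\phi$, of any dimension. For heavy $\phi$ these infinitely
many operators lie far below the ones found in \cite{PQR,vR}. That crossing
requires such additional towers was argued in \cite{FKWW,SD}; see also
\cite{GS} for a related analysis in perturbative examples.

\subsubsection{Higher orders on the leading trajectory}

For $n=0$ the error $O(\ell^{-\tau_0-1})$ in (d) can be removed.
Eqs.~\eqref{triM} and \eqref{triW} reduce to $M_0=V_0+O(\ell^{-t})$ and
$W_0=U_0+O(\ell^{-t})$. By \eqref{klog}, $v_{i0}=-\frac12\kappa(e_i')$ for
$i\geqslant1$. Insert \eqref{UVexact} and \eqref{Kexact} into \eqref{convert}
without using Stirling's formula, and recall that $t<2\tau_0$. We obtain
\begin{equation}
 \langle\gamma\rangle_{0,\ell}=-\sum_{i\geqslant1}\alpha_i\,\kappa(e_i')\,
 \frac{S_{\Delta-e_i}(\Delta+\ell)}{S_\Delta(\Delta+\ell)}+O(\ell^{-t}).
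\end{equation}
This is the expression of large spin perturbation theory \cite{Alday,SD,CH}. It
is therefore valid at each even spin, to all orders that precede
$\ell^{-\tau_*}$.

\subsubsection{Optimality of the exponent}

The second-moment bound in (c) fails in general for $t>\tau_*$. Take
$\phi=\chi_1\chi_2$, where $\chi_1,\chi_2$ are independent GFFs of dimensions
$\Delta_1>\Delta_2>\nu$, with $\Delta_2\notin\mathbb Z$. Then
$\Delta=\Delta_1+\Delta_2$ and
\begin{equation}
 g=g_1g_2=1+(g_1-1)+(g_2-1)+(g_1-1)(g_2-1).
\end{equation}
The four terms come from orthogonal invariant subspaces of the Hilbert space, so
each has a non-negative block expansion. Here $\tau_*=2\Delta_2$.

The term $g_1-1$ has twists $2\Delta_1+2m$. For each $n$, one of them lies in
the window around $2\Delta+2n$, at a fixed distance
$\gamma=2(m-n-\Delta_2)\neq0$. By \eqref{convert}, the coefficients of a GFF of
dimension $\Delta'$ are of order $4^{-\ell}\ell^{2\Delta'-3/2}$. By (b), this
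twist therefore carries a fraction at least $c\,\ell^{2\Delta_1-2\Delta}$ of
$p_{n,\ell}$. Hence
\begin{equation}
 \langle\gamma^2\rangle_{n,\ell}\geqslant c'\,\ell^{-\tau_*},\qquad c'>0 .
\end{equation}
This example concerns the second moment only. We do not know whether the
exponent $\tau_*/2$ for the closest individual operator is optimal.

\section{Conclusions}

We have shown that unitarity, crossing and a twist gap force double-twist
operators to exist at every large even spin. Their twists and total OPE
coefficients approach the GFF values at a power rate. When the lowest twist is
isolated, their mean anomalous dimension is the one predicted in \cite{FKPS,KZ}.
The proof uses the 4pt function only where the crossed-channel expansion
converges. It needs neither a Regge bound nor analyticity in spin.

Several questions remain. We lose an arbitrarily small power of $\ell$, and we
do not know whether (c) holds at $t=\tau_*$. Going beyond this order requires
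summing infinite families in the crossed channel. Part (a) gives an accumulation
point at or below $2\tau_0$, while the intuitive argument predicts one exactly
at $2\tau_0$. Finally, we have treated only identical scalars. The argument of
Section \ref{localization} uses nothing but positivity and an estimate of the
form \eqref{Fexp}, so it may also apply to non-identical and spinning external
operators.

\appendix

\section{Proof of Lemma \ref{lemB}}\label{app}

Let $x=2/z-1$, $\xb=2/\zb-1$, $\hb=h+\ell$, and
$L_x=\partial_x(x^2-1)\partial_x$. In these variables the Casimir equation
\cite{DO} reads
\begin{equation}
 \Bigl[L_x+L_{\xb}
 +2\nu\,\frac{(x^2-1)\partial_x-(\xb^2-1)\partial_{\xb}}{x-\xb}\Bigr]g_{2h,\ell}
 =\bigl[\hb(\hb-1)+h(h-1-2\nu)\bigr]g_{2h,\ell}.
\end{equation}
Put $\Psi=(x-\xb)^\nu g_{2h,\ell}$ and $\eta=h-\nu$. Direct substitution gives a
version of the Calogero--Sutherland form \cite{IS}:
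\begin{equation}
 \bigl[L_x+L_{\xb}-\eta(\eta-1)-\hb(\hb-1)\bigr]\Psi=\cV\Psi,\qquad
 \cV=2\nu(\nu-1)\frac{x\xb-1}{(x-\xb)^2}=\sum_{k\geqslant1}\frac{\cV_k(\xb)}{x^k},
 \label{CS}
\end{equation}
where $\cV_k=2\nu(\nu-1)[k\xb^k-(k-1)\xb^{k-2}]$. The function $q_e$ is the
Legendre function $Q_{e-1}(\xb)$, so
\begin{equation}
 L_{\xb}\,q_e=e(e-1)\,q_e,\qquad
 \xb\,q_e=\frac{e\,q_{e+1}+(e-1)\,q_{e-1}}{2e-1}. \label{Leg}
\end{equation}

We work to a fixed order in $1/x$, with $\ell$ much larger than this order. On
the functions $q_{\hb+m}$, multiplication by $\xb$ then acts as
$\frac12(T+T^{-1})+O(1/\ell)$, where $T$ shifts $m$ by one. Since
$2/x=4\rho/(1+\rho^2)$, powers of $4\rho$ and of $2/x$ are related by triangular
series in steps of two, with coefficients polynomial in the exponent. So
\eqref{Bdef} and \eqref{Leg} imply
\begin{equation}
 \Psi=2^h\kappa(\hb)\sum_{n\geqslant0}\ \sum_{\substack{|m|\leqslant n\\
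 m\equiv n\ (2)}}C_{nm}\,x^{-\eta-n}\,q_{\hb+m},\qquad C_{00}=1 .
\end{equation}
Using $L_xx^{-r}=r(r-1)x^{-r}-r(r+1)x^{-r-2}$, Eq.~\eqref{CS} becomes
\begin{multline}
 \bigl[n(2\eta+n-1)+m(2\hb+m-1)\bigr]C_{nm}\\
 =(\eta+n-2)(\eta+n-1)\,C_{n-2,m}
 +\sum_{k\geqslant1}\sum_{m'}(\cV_k)_{mm'}\,C_{n-k,m'}. \label{rec}
\end{multline}
Here $(\cV_k)_{mm'}$ is the matrix of multiplication by $\cV_k(\xb)$. Up to
$O(1/\ell)$, it equals the coefficient of $e^{i(m-m')\theta}$ in
$\cV_k(\cos\theta)$. Its diagonal entries are $O(1/\ell)$, because
\begin{equation}
 \frac{x\cos\theta-1}{(x-\cos\theta)^2}
 =\partial_\theta\frac{\sin\theta}{x-\cos\theta}
\end{equation}
has zero mean over $\theta$.

Let $h$ range over the complex $\frac14$-neighborhood of $[\nu,H]$. If $m\neq0$,
the bracket on the l.h.s.\ of \eqref{rec} has modulus at least $\ell$ for large
$\ell$. If $m=0$ and $n>0$, then $n\geqslant2$ by parity, and the bracket has
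real part at least $1$. Hence \eqref{rec} determines the $C_{nm}$ as rational
functions of $h$, bounded on the neighborhood uniformly in $\ell$. By induction
on $n$,
\begin{equation}
 C_{nm}=\delta_{m0}\,C_n^\infty+O(1/\ell),\qquad
 n(2\eta+n-1)\,C_n^\infty=(\eta+n-2)(\eta+n-1)\,C^\infty_{n-2},
\end{equation}
with $C_n^\infty=0$ for odd $n$. This is the recursion for the series solution
of $L_xf=\eta(\eta-1)f$. Therefore
$2^\eta\sum_nC_n^\infty x^{-\eta-n}=k_{2\eta}(z)$.

We recover the $B_{ab}$ by multiplying $\Psi$ by $(x-\xb)^{-\nu}$, using
\eqref{Leg}, and re-expanding in $\rho$. Each $B_{ab}$ is a finite combination
of the $C_{nm}$. The coefficients are holomorphic in $h$ on the same
neighborhood, and converge there at the rate $O(1/\ell)$. So
$B_{ab}=B^\infty_{ab}+O(1/\ell)$ on the neighborhood, and Cauchy's inequalities
bound the $h$-derivatives on $[\nu,H]$.

Finally, summing $B^\infty_{ab}$ at fixed $a+b$ amounts to setting $T=1$, that
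is, to replacing $\xb$ by $1$ in the factor $(x-\xb)^{-\nu}$. The l.h.s.\ of
\eqref{Binf} is therefore $2^\nu(x-1)^{-\nu}k_{2\eta}(z)=y^\nu k_{2\eta}(z)$.
\qed

\end{document}
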